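\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title{Vertex permutations and the cut distance of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\hd}{\hat\delta_\Box}
\newcommand{\dd}{\delta_\Box}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}

\begin{abstract}
Two graphs on $n$ vertices can be compared in the cut norm after their vertices have been matched by a bijection, or after they have been overlaid fractionally. The first rule gives a distance $\hd$, and the second gives the cut distance $\dd$ of graph limit theory. Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi proved that $\dd\le\hd\le 32\,\dd^{1/67}$, and left open whether a linear bound holds.

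We prove that it does: $\hd\le C\dd$, where $C$ is an absolute constant. More precisely, the $k$-fold blow-ups of the two graphs can be matched by a bijection at cost at most $(1+O(k^{-1/56}))\dd$, uniformly in $n$ and in the edge weights. The proof rounds an overlay while controlling a parameter $\Gamma$, which resembles one used to recognize graphs with a linear embedding.
\end{abstract}

\maketitle

\section{Introduction}

Take two graphs $G$ and $H$ with $n$ vertices each, and suppose that we wish to compare them in the cut norm of Frieze and Kannan \cite{FK}. Since the vertices have no labels, we must first decide how to lay one graph over the other. The obvious rule is to use the best bijection between the vertex sets, and this gives a distance $\hd(G,H)$. The theory of graph limits uses a more generous rule, under which a vertex of $G$ may be divided among many vertices of $H$. The best fractional overlay gives the {\sl cut distance} $\dd(G,H)$.

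The basic theorems on graph limits are stated in terms of $\dd$, but it is $\hd$ that provides an actual correspondence between vertices. Clearly $\dd\le\hd$, and the inequality can be strict. In the other direction, Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi \cite[Theorem 2.3]{BCLSV} showed that
\[
\hd(G,H)\le 32\,\dd(G,H)^{1/67}.
\]
There is also a bound with an additive error of order $1/\sqrt{\log n}$ (see \cite[Chapter 9]{Lov}). Whether $\hd$ is bounded by a constant multiple of $\dd$ was left open in \cite{BCLSV}. The problem is recorded again by Pikhurko \cite{Pik}, who solved its analogue for the edit distance, and by Lov\'asz \cite{Lov}, who suggests that the factor $2$ may suffice.

Our main result (Theorem \ref{thm:main}) gives the linear bound. Write $G[k]$ for the $k$-fold blow-up of $G$. We show that there is an absolute constant $C$ such that, for all $n$ and all $k\ge1$,
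\[
\hd(G[k],H[k])\le\big(1+Ck^{-1/56}\big)\,\dd(G,H).
\]
The case $k=1$ says that the two distances agree up to a constant factor. For large $k$, the theorem says that dividing each vertex into a bounded number of equal parts is almost as good as dividing it freely. Arbitrary real edge weights are allowed. As a consequence, we determine up to a constant factor how close a graph can be brought to a given graphon by labelling its vertices (Corollary \ref{cor:label}). Our constant is very large, and we do not decide whether the factor $2$ suffices for $k=1$.

The proof uses a parameter that resembles one of Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla \cite{CGHJK}. To measure how far a graph is from having a linear embedding, they fix a test set, compare the degrees of two vertices into this set, and add up the {\sl positive parts} of the differences over all pairs. They then maximize over the test set. The resulting parameter is convex, and it is controlled by the cut norm. This allows them to pass between vertex orderings and measure-preserving maps, with an error that vanishes in the limit. We use a parameter $\Gamma$ of the same form, in which the pairs are prescribed by a flow instead of an ordering. An overlay is a flow from $V(G)$ to $V(H)$, and a bijection is an overlay with integer values. Our task is therefore to round a flow without increasing $\Gamma$ by much (Theorem \ref{thm:round}).

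An additive error is not acceptable here, since $\dd$ may be arbitrarily small. This is why sampling estimates, such as those of \cite{RV} and the recent optimal ones for the maximum cut \cite{BK,BW}, do not solve the problem. We double the unit of the flow repeatedly, each time by random rounding, and bound the error by effective resistances in an auxiliary electrical network. Two facts make the errors summable. First, the flow can be shortcut, at almost no cost, so that it only joins highly connected pairs of vertices (Lemma \ref{lem:shortcut}). Second, in any connected network, the edges whose effective resistance is comparable to their own resistance weigh at most a constant times as much as a spanning tree (Proposition \ref{prop:light}).

Several techniques come from earlier work. Grothendieck's inequality was applied to the cut norm by Alon and Naor \cite{AN}. Repeated random halving, analysed by the contraction principle, was used by Talagrand \cite{Tal}. Lemma \ref{lem:shortcut} is a form of splitting off. The proof of Proposition \ref{prop:light} follows the pattern of the charging arguments for light spanners in \cite{CW,BLW}. The relation between connectivity and effective resistance is also central to the work of Anari and Oveis Gharan on thin trees \cite{AO}.

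The closest rounding problem that we know of is the thin matching problem of Anari, Charikar and Ramakrishnan \cite{ACR}. It asks for a perfect matching that crosses every cut at most $\alpha$ times as much as a given fractional one. Such a matching would give $\hd=O(\alpha^2)\dd$, and a value of $\alpha$ polylogarithmic in $n$ has been announced \cite{HO}. We do not use this result, and we do not solve the thin matching problem. We obtain a constant because we only need to control one Euclidean family of tests.

Section \ref{sec:prelim} collects definitions and standard tools, and Section \ref{sec:gamma} introduces $\Gamma$. The two facts mentioned above are proved in Sections \ref{sec:shortcut} and \ref{sec:light}. They are combined in Section \ref{sec:round} to round flows. In Section \ref{sec:main} we return to graphs and prove the main result.

\section{Preliminaries: cut distance, flows and networks}
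\label{sec:prelim}

All constants, including those implied by $O(\cdot)$, are absolute. We write $[t]_+=\max\{t,0\}$ and $[n]=\{1,\dots,n\}$.

We identify a weighted graph on $[n]$ with its real $n\times n$ matrix $A$. The {\em blow-up} $A[k]$ is obtained by replacing each entry by a constant $k\times k$ block. An {\em overlay} is a doubly stochastic $n\times n$ matrix $X$. For two weighted graphs $A$ and $B$, put
\[
d_\Box(A,B;X)=\frac1{n^2}\max_{S,T\subseteq[n]^2}\Big|\sum_{(i,u)\in S}\ \sum_{(j,v)\in T}X_{iu}X_{jv}(A_{ij}-B_{uv})\Big|.
\]

\begin{definition}
The distance $\dd(A,B)$ is the minimum of $d_\Box(A,B;X)$ over all overlays $X$. The distance $\hd(A,B)$ is the minimum over all permutation matrices $X$.
\end{definition}

Since the sum above is bilinear, its maximum does not change if $S$ and $T$ are allowed to be fractional sets. A bijection between the vertices of $A[k]$ and $B[k]$ induces an overlay with entries in $\frac1k\Z$, and every such overlay arises in this way. Hence
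\begin{equation}\label{eq:blowup}
\hd(A[k],B[k])=\min\{d_\Box(A,B;X): X\text{ is an overlay with entries in }\tfrac1k\Z\}.
\end{equation}
The distance $\dd(A,B)$ equals the usual cut distance between the step functions $w_A$ and $w_B$ on $[0,1]^2$ (see \cite{BCLSV,Lov}).

Let $V$ be a finite set. For an arc $e$ from $x$ to $y$, let $\partial e=\one_x-\one_y$. The {\em boundary} of a real function $g$ on the arcs of a directed multigraph is $\partial g=\sum_e g_e\,\partial e$. For a function $b$ on $V$ and $Y\subseteq V$, we write $b(Y)=\sum_{x\in Y}b(x)$. We use two classical facts about flows (see \cite[Chapter 11]{Sch}).

\begin{theorem}\label{thm:flows}
Consider a finite directed multigraph with vertex set $V$.
\begin{enumerate}
\item If $\partial g$ is integer-valued, then $g$ is the mean of a random function $\tilde g$ such that $\partial\tilde g=\partial g$ and $\tilde g_e\in\{\lfloor g_e\rfloor,\lceil g_e\rceil\}$ for every arc $e$.
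\item Let $l\le u$ be functions on the arcs, and let $b(V)=0$. There is a function $g$ with $l\le g\le u$ and $\partial g=b$ if and only if, for all $Y\subseteq V$,
\[
b(Y)\le\sum_{e\text{ leaves }Y}u_e-\sum_{e\text{ enters }Y}l_e .
\]
\end{enumerate}
\end{theorem}

A {\em network} $N$ is a multigraph without loops in which each edge $e$ has a resistance $r_e>0$. We orient its edges arbitrarily, and write $r(F)=\sum_{e\in F}r_e$ for a subgraph $F$. For a function $h$ on the vertices, let $\mathcal E_N(h)=\sum_{e=xy}(h(x)-h(y))^2/r_e$, and let $L$ be the matrix of this quadratic form. On the functions $\xi$ that sum to zero on each component, the formula
\[
\|\xi\|_N^2=\min\Big\{\sum_e r_eg_e^2:\partial g=\xi\Big\}=\xi^TL^+\xi
\]
defines a Euclidean norm. Since $L=\sum_e\partial e\,(\partial e)^T/r_e$, the associated inner product satisfies
\begin{equation}\label{eq:parseval}
\sum_e\langle\partial e,\xi\rangle_N^2/r_e=\|\xi\|_N^2 .
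\end{equation}
The {\em effective resistance} between two vertices of one component is $R_N(x,y)=\|\one_x-\one_y\|_N^2$. We write $R_N(e)$ when $e$ is an edge or arc with ends $x$ and $y$. The function $R_N$ is a metric on each component, and $R_N(x,y)$ is at most the total resistance of any walk from $x$ to $y$. Moreover, for $x\ne y$,
\begin{equation}\label{eq:dirichlet}
1/R_N(x,y)=\min\{\mathcal E_N(h):h(x)-h(y)=1\}.
\end{equation}
These facts can be found in \cite[Chapter 2]{LP}.

We need three more published results. The first is the factorization form of Grothendieck's inequality (see \cite[Section 2]{Pis}). For a real matrix $M$, let $\|M\|_{\infty\to1}$ be the maximum of $s^TMt$ over vectors $s,t$ with entries $\pm1$.

\begin{theorem}\label{thm:groth}
For every real square matrix $M$ there is a probability vector $\lambda$ with positive entries such that, for all real vectors $s$ and $t$,
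\[
|s^TMt|\le4\,\|M\|_{\infty\to1}\Big(\sum_i\lambda_is_i^2\Big)^{1/2}\Big(\sum_i\lambda_it_i^2\Big)^{1/2}.
\]
\end{theorem}

The usual statement has Grothendieck's constant $K_G<1.79$ and two probability vectors. To obtain the form above, mix these two vectors and the uniform vector with weights $0.45$, $0.45$ and $0.1$.

\begin{theorem}[Contraction principle, {\cite[Theorem 11.6]{BLM}}]\label{thm:contraction}
Let $K$ be a bounded subset of ${\mathbb R}^m$, let $c_1,\dots,c_m$ be real numbers, and let $\epsilon_1,\dots,\epsilon_m$ be independent uniform signs. Then
\[
\E\sup_{t\in K}\sum_i\epsilon_ic_i[t_i]_+\le\E\sup_{t\in K}\sum_i\epsilon_ic_it_i .
\]
\end{theorem}

\begin{theorem}[Steiner forests, \cite{AKR,GW}]\label{thm:steiner}
Let $N$ be a network with a prescribed set of pairs of vertices. Suppose that the edge weights $z_e\ge0$ give total weight at least $1$ to every cut that separates a prescribed pair. Then $N$ contains a forest $T$ which connects every prescribed pair and satisfies $r(T)\le2\sum_er_ez_e$.
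\end{theorem}

\section{Flows and the parameter $\Gamma$}
\label{sec:gamma}

To see how positive parts enter, fix the set $T$ in the definition of $d_\Box(A,B;X)$. The degrees of the vertices into $T$ are
\[
h_A(i)=\sum_{(j,v)\in T}X_{jv}A_{ij}\qquad\text{and}\qquad h_B(u)=\sum_{(j,v)\in T}X_{jv}B_{uv}.
\]
The largest value of the double sum, over all $S$, is $\sum_{i,u}X_{iu}[h_A(i)-h_B(u)]_+$. This has the same shape as the parameter of \cite{CGHJK}. We now define a version in which the tests are linear functionals on a Euclidean space.

Fix a finite set $V$, and a point $p_x$ in a finite-dimensional Euclidean space for each $x\in V$. For an ordered pair $e=(x,y)$, let $v_e=p_x-p_y$. A {\em flow} is a nonnegative function on the ordered pairs of distinct elements of $V$.

\begin{definition}
For a flow $f$ and a vector $a$, let
\[
\Gamma(f,a)=\sum_ef_e\,[\langle a,v_e\rangle]_+\qquad\text{and}\qquad\Gamma(f)=\max_{|a|\le1}\Gamma(f,a).
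\]
The {\em excess} of a flow $f'$ over $f$ is
\[
\Gamma(f'\mid f)=\max_{|a|\le1}\big(\Gamma(f',a)-\Gamma(f,a)\big).
\]
\end{definition}

The excess is nonnegative and satisfies the triangle inequality. Also, $\Gamma(f')\le\Gamma(f)+\Gamma(f'\mid f)$. Its geometric meaning is given by the convex set
\[
Z(f)=\Big\{\sum_et_ef_ev_e:0\le t_e\le1\Big\}.
\]

\begin{proposition}\label{prop:basic}
Let $f$ and $f'$ be flows.
\begin{enumerate}
\item We have $\Gamma(f)=\max\{|z|:z\in Z(f)\}$. Every point of $Z(f')$ is within distance $\Gamma(f'\mid f)$ of $Z(f)$.
\item If $\partial f'=\partial f$, then $\Gamma(f',a)-\Gamma(f,a)=\frac12\sum_e(f'_e-f_e)|\langle a,v_e\rangle|$.
\item Moving flow from a directed path to the arc joining its ends does not increase $\Gamma(f,a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Gamma(f,a)=\max\{\langle a,z\rangle:z\in Z(f)\}$, so (1) follows from the separation theorem for convex sets. For (2), use $[t]_+=(|t|+t)/2$, and note that $\sum_ef_ev_e=\sum_x\partial f(x)p_x$ depends only on $\partial f$. Part (3) is the subadditivity of $[\,\cdot\,]_+$.
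\end{proof}

An integer-valued flow $f$ can be regarded as a directed multigraph, with $f_e$ copies of each arc $e$. The next lemma turns this multigraph into a network whose norm dominates the Euclidean one.

\begin{lemma}\label{lem:network}
Let $f$ be an integer-valued flow with $\Gamma(f)=\frac14$, and let $G$ be its multigraph. The edges of $G$ can be given positive resistances such that $r(G)=1$ and, for every real function $g$ on these edges,
\begin{equation}\label{eq:dominate}
\Big|\sum_{e\in G}g_ev_e\Big|^2\le\sum_{e\in G}r_eg_e^2 .
\end{equation}
In particular, $|p_x-p_y|^2\le R_G(x,y)$ whenever $x$ and $y$ are in the same component.
\end{lemma}

\begin{proof}
Every sum $\sum_{e\in G}\pm v_e$ is a difference of two points of $Z(f)$, and so has length at most $\frac12$. Thus the Gram matrix $M$ of the vectors $v_e$, $e\in G$, satisfies $\|M\|_{\infty\to1}\le\frac14$. Apply Theorem \ref{thm:groth} and take $r=\lambda$. For the last claim, minimize over all $g$ with $\partial g=\one_x-\one_y$.
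\end{proof}

\section{Shortcuts around small cuts}
\label{sec:shortcut}

Suppose that the boundary of a flow is divisible by $k$. If the arcs crossing a cut have total weight less than $k$, then the amounts entering and leaving are equal. Thus the flow that crosses such a cut is only passing through, and we can replace it by shortcuts. The difficulty is that shortcuts create new small cuts, and the same edge may be used again and again. The following lemma shows that the total loss is nevertheless small.

For arc weights $f$, let $\cut_f(Y)$ be the total weight of the arcs with exactly one end in $Y$. A {\em walk} may traverse arcs in either direction. If a walk $W$ goes from $x$ to $y$, we write $e_W=(x,y)$. Given walks $W$ with weights $\phi_W$, the {\em load} on an arc is the sum of the weights of the walks that traverse it, counted with multiplicity.

\begin{lemma}\label{lem:shortcut}
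Let $f$ be a nonnegative function on the arcs of a directed multigraph, such that $\partial f$ takes values in $k\Z$. Let $0<s\le k/2$, and put $\kappa=(k+s)/(k-s)$. There is a finite family of walks $W$, each with distinct ends, and there are weights $\phi_W>0$, such that
\begin{enumerate}
\item $\sum_W\phi_W\,\partial e_W=\partial f$;
\item the load on each arc $e$ is at most $\kappa f_e$;
\item $\cut_f(Y)\ge s/2$ whenever $Y$ separates the ends of one of the walks.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $b=\partial f$ and $\eta=s/k$. Let $S$ be a minimal nonempty set with $\cut_f(S)<s$. It exists because the whole vertex set $V$ qualifies. Since $|b(S)|<k$, we have $b(S)=0$. So the arcs entering $S$ have the same total weight as those leaving $S$, and this weight is less than $s/2$. Call an arc {\em inner} if both of its ends are in $S$.

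If $S$ is split into two nonempty sets $Y$ and $Y'$, then $\cut_f(Y)$ and $\cut_f(Y')$ are at least $s$, by minimality. Hence the arcs between $Y$ and $Y'$ have weight
\[
\tfrac12\big(\cut_f(Y)+\cut_f(Y')-\cut_f(S)\big)>s/2 .
\]
Thus every inner arc, regarded as a walk, satisfies (3). If $S=V$, we take the arcs themselves with weights $f_e$, and the proof is complete.

Otherwise, for $x\in S$, let $\alpha(x)$ be the weight of the arcs from $V\setminus S$ to $x$, minus the weight of the arcs from $x$ to $V\setminus S$. Then $\alpha(S)=0$, and $\alpha(Y)\le s/2$ for all $Y\subseteq S$. We claim that there is a function $g$ on the inner arcs with
\[
\partial g=\alpha\qquad\text{and}\qquad-\eta f_e\le g_e\le f_e .
\]
Given $Y\subseteq S$, let $f^+$ and $f^-$ be the total weights of the inner arcs leaving and entering $Y$. By Theorem \ref{thm:flows}(2), it suffices to show that $\alpha(Y)\le f^++\eta f^-$. Now $b(Y)=f^+-f^--\alpha(Y)$. If $b(Y)\ge0$, then $\alpha(Y)\le f^+$. If not, then $b(Y)\le-k$. In this case $f^-\ge k-\alpha(Y)\ge k/2$, and so $\eta f^-\ge s/2\ge\alpha(Y)$. This proves the claim.

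Take each inner arc as a walk of weight $f_e-g_e$, omitting those of weight zero. The total boundary of these walks equals $b$ on $S$.

Next, consider the arcs with exactly one end in $S$, with weights $f_e$, together with the inner arcs, with weights $|g_e|$ and reversed where $g_e<0$. This flow is conserved at every vertex of $S$. It therefore decomposes into cycles, which we discard, and paths whose ends are outside $S$ and whose other vertices are in $S$. Replace each path by a new arc of the same weight. Together with the arcs that avoid $S$, the new arcs form a weighted multigraph on $V\setminus S$. Its weights $f'$ satisfy $\partial f'=b$ on $V\setminus S$. Apply the induction hypothesis to $f'$, and expand the new arcs in the resulting walks. Together with the inner arcs chosen above, these walks satisfy (1).

The paths that represent the arcs of $f'$ load each original arc by at most $f_e$. Therefore $\cut_f(Y)\ge\cut_{f'}(Y\setminus S)$ for every $Y\subseteq V$, which gives (3). Condition (2) is immediate for arcs that are not inner. The load on an inner arc is at most $f_e-g_e+\kappa|g_e|$. If $g_e\ge0$, this is at most $\kappa f_e$, since $g_e\le f_e$. If $g_e<0$, it is at most $(1+\eta+\kappa\eta)f_e$, which equals $\kappa f_e$.
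\end{proof}

\section{Chords of large effective resistance are light}
\label{sec:light}

In this section, $N$ is a network consisting of a forest $T$ and some further edges, called {\em chords}. The two ends of each chord lie in the same component of $T$. We write $R=R_N$, and call a chord $e$ {\em $\varepsilon$-exposed} if $R(e)\ge\varepsilon r_e$.

\begin{proposition}\label{prop:light}
For $0<\varepsilon\le1$, the total resistance of the $\varepsilon$-exposed chords is $O(\varepsilon^{-6})\,r(T)$.
\end{proposition}

For chords of about the same resistance, such a bound follows from a dimension count. The point of the proposition is that it does not depend on the number of different scales. We will show that the exposed chords of each scale make it possible to shorten the tree, and that these savings add up. The shortening relies on the fact that an edge has no midpoint in the metric $R$.

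\begin{lemma}\label{lem:midpoint}
Let $xy$ be an edge of resistance $r$ in a connected network, and let $0<t\le r$. If $R(x,z)\ge t$ and $R(y,z)\ge t$, then
\[
R(x,z)+R(z,y)-R(x,y)\ge t^2/r .
\]
\end{lemma}

\begin{proof}
Denote the left side by $2c$. Let $L'$ be the Laplacian with the row and column of $z$ deleted. The block of $(L')^{-1}$ indexed by $x$ and $y$ is
\[
\begin{pmatrix}R(x,z)&c\\ c&R(y,z)\end{pmatrix}.
\]
The inverse of this block is the Schur complement of $L'$ onto $\{x,y\}$. Eliminating a vertex can only decrease the off-diagonal entries, so the off-diagonal entry of this Schur complement is at most $-1/r$. Thus
\[
\frac{c}{R(x,z)R(y,z)-c^2}\ge\frac1r ,
\]
where the denominator is positive. It follows that $c>0$ and $c(r+c)\ge t^2$. If $c\le r$, then $2c\ge t^2/r$. If $c>r$, the same holds because $t\le r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:light}]
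We may assume that $T$ is a tree. Subdividing its edges changes neither $r(T)$ nor the effective resistances between the original vertices. So we may also assume that each edge of $T$ has resistance at most $\varepsilon^2r_e/512$ for every chord $e$. Throughout the proof, lengths and distances between vertices refer to the metric $R$.

A {\em $\rho$-skeleton} is a tree on a nonempty set of vertices of $N$ such that every vertex of $N$ is within distance $\rho$ of this set. Its edges may be arbitrary pairs of vertices at distance at most $\rho$. Let $\Lambda(\rho)$ be the least total length of a $\rho$-skeleton. This is a nonincreasing function of $\rho$. It is at most $r(T)$ for all the values of $\rho$ used below, since $T$ itself is then a $\rho$-skeleton.

Let $\tau$ be an integer power of $2$, and let $E_\tau$ be the set of $\varepsilon$-exposed chords with $\tau\le r_e<2\tau$. Suppose that $E_\tau$ is not empty, and put
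\[
\rho=\varepsilon^2\tau/256,\qquad M=\lceil4\tau/\rho\rceil,\qquad\Delta=\Lambda(\rho)-\Lambda(32\tau).
\]
We will prove that
\begin{equation}\label{eq:scale}
r(E_\tau)=O(\varepsilon^{-5})\,\Delta .
\end{equation}
Each value of the argument of $\Lambda$ lies in $O(\log(2/\varepsilon))$ of the intervals $[\varepsilon^2\tau/256,32\tau]$. So the numbers $\Delta$, summed over $\tau$, total $O(\log(2/\varepsilon))\,r(T)$, and the proposition follows from (\ref{eq:scale}).

\smallskip
{\em Step 1: pieces.} Take a shortest $\rho$-skeleton, and give it a root. The height of a subtree is the greatest length of a downward path from its top vertex. As long as possible, choose a lowest non-root vertex whose remaining subtree has height at least $\rho$, and remove this subtree as a {\em piece}. What is left at the end is the root piece. Every piece has height less than $2\rho$, and hence diameter less than $4\rho$. Every piece other than the root piece has total length at least $\rho$.

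The pieces are the nodes of a rooted tree $\mathcal P$, in which adjacent pieces are joined by an edge of length at most $\rho$. For each vertex $x$ of $N$, choose a skeleton vertex $x^*$ with $R(x,x^*)\le\rho$, and let $P(x)$ be the piece containing $x^*$. Then $x$ is within distance $5\rho$ of every vertex of $P(x)$. If $xy\in E_\tau$, then $R(x,y)\ge\varepsilon\tau>11\rho$, so $P(x)$ and $P(y)$ are distinct and not adjacent.

Let $\mathcal U$ be the set of pieces $P(x)$ for which $x$ is an end of a chord in $E_\tau$. Choose one vertex $z_P$ in each $P\in\mathcal U$, and let $F$ be the span of the functions $\one_{z_P}-\one_{z_{P'}}$. For $e\in E_\tau$, the function $\partial e$ is within $2\sqrt{5\rho}$ of $F$ in the norm $\|\cdot\|_N$. Its projection onto $F$ therefore has squared norm at least $\varepsilon\tau-20\rho\ge\varepsilon\tau/2$. Summing (\ref{eq:parseval}) over an orthonormal basis of $F$, we obtain
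\begin{equation}\label{eq:count}
|E_\tau|\cdot\frac{\varepsilon\tau/2}{2\tau}\le\dim F\le|\mathcal U| .
\end{equation}
It remains to bound $|\mathcal U|$.

\smallskip
{\em Step 2: pieces near a leaf or a branching.} Let $q\ge1$ be the number of non-root leaves of $\mathcal P$. Deleting them leaves a $4\rho$-skeleton which is shorter by at least $q\rho$. Hence $q\le\Delta/\rho$.

For a piece $P$, let $I(P)$ be the set of pieces at most $M$ steps from $P$ in $\mathcal P$. Call $P$ {\em plain} if each member of $I(P)$ is a non-root piece with exactly one child. In this case $I(P)$ is a path of $2M+1$ pieces, centred at $P$. The root, the leaves and the branch nodes of $\mathcal P$ number at most $2q$, and the other nodes form at most $2q$ chains between them. Each chain contains at most $2M$ pieces that are not plain. Thus at most $6Mq\le6M\Delta/\rho$ pieces are not plain.

\smallskip
{\em Step 3: plain pieces.} For each plain $P\in\mathcal U$, choose a chord $x_Py_P\in E_\tau$ with $P(x_P)=P$, and let $Q_P=P(y_P)$. Draw an arrow from $P$ to another plain piece $P'\in\mathcal U$ if $I(P')$ meets $I(P)\cup\{Q_P\}$. At most $4M+(2M+1)$ arrows leave each piece, so the resulting graph can be properly coloured with $12M+3\le15M$ colours. Let $\mathcal U'$ be a largest colour class.

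We modify the skeleton once for each $P\in\mathcal U'$, in any order. Write $x=x_P$ and $y=y_P$. Consider the path from $P$ to $Q_P$ in the current tree of pieces, and let $j$ be its number of interior pieces. Delete the first $\min\{j,M\}$ interior pieces, with all edges incident to them, and add the edge $x^*y^*$.

Let us check that this operation is well defined. By the choice of $\mathcal U'$, the earlier operations have not deleted $Q_P$, have not deleted any piece or edge within $I(P)$, and have not attached any new edge to $I(P)$. So the path starts along one half of $I(P)$, and $j\ge1$. The deleted pieces belong to $I(P)$ and have degree two. Their removal leaves two components, which the new edge joins. The result is again a tree.

The new edge has length at most $R(x,y)+2\rho\le3\tau$. If $j\ge M$, we have deleted length at least $M\rho\ge4\tau$, and we save at least $\tau\ge\rho$.

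If $j<M$, the deleted edges include a path from a vertex $x'\in P$ to a vertex $y'\in Q_P$, whose edges have length at most $\rho$. Both $R(x,x')$ and $R(y,y')$ are at most $5\rho$. Let $z$ be the first vertex on this path with $R(x,z)\ge\varepsilon\tau/3$. It exists and is not $x'$, since $R(x,y)\ge\varepsilon\tau$. We have $R(x,z)\le\varepsilon\tau/3+\rho$, and so $R(y,z)\ge\varepsilon\tau/3$. By Lemma \ref{lem:midpoint}, the length of the path is at least
\[
R(x,z)+R(z,y)-10\rho\ge R(x,y)+\varepsilon^2\tau/18-10\rho\ge R(x,y)+3\rho .
\]
Again we save at least $\rho$.

Each deleted vertex is within distance $5M\rho$ of a piece of $\mathcal U'$, and these pieces are never deleted. Since $5M\rho+\rho\le32\tau$, the final tree is a $32\tau$-skeleton. Hence $|\mathcal U'|\le\Delta/\rho$, and $\mathcal U$ contains at most $15M\Delta/\rho$ plain pieces.

\smallskip
Steps 2 and 3 give $|\mathcal U|\le21M\Delta/\rho$. By (\ref{eq:count}),
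\[
r(E_\tau)\le2\tau|E_\tau|\le\frac{8\tau}{\varepsilon}\cdot\frac{21M\Delta}{\rho}=O(\varepsilon^{-5})\,\Delta ,
\]
which is (\ref{eq:scale}).
\end{proof}

\section{Rounding flows with small excess}
\label{sec:round}

We first show how to double the unit of a flow. The rounding theorem then follows by iteration.

\begin{proposition}\label{prop:double}
Let $k\ge2$ be even, and let $f$ be an integer-valued flow such that $\partial f$ takes values in $k\Z$. There is a flow $f'$ with even integer values such that $\partial f'=\partial f$ and
\[
\Gamma(f'\mid f)=O(k^{-1/56})\,\Gamma(f).
\]
\end{proposition}

\begin{proof}
Rounding $f/2$ by Theorem \ref{thm:flows}(1), and doubling the result, gives an even flow $f'\le2f$ with the right boundary. Its excess is at most $\Gamma(f)$, which suffices if $k<16$ or $\Gamma(f)=0$. So assume that $k\ge16$, and scale the points $p_x$ so that $\Gamma(f)=\frac14$. Let $G$ be the network given by Lemma \ref{lem:network}.

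\smallskip
{\em Step 1: shortcuts.} Apply Lemma \ref{lem:shortcut} to $G$, with weight $1$ on each edge and $s=\sqrt k$. Then $\kappa\le2$ and $\kappa-1=O(k^{-1/2})$. Let $f_0$ be the flow that places weight $\phi_W$ on $e_W$ for each walk $W$. It has the same boundary as $f$. By the triangle inequality along each walk and the bound on the loads,
\[
\sum_W\phi_W|\langle a,v_{e_W}\rangle|\le\kappa\sum_{e\in G}|\langle a,v_e\rangle| .
\]
The last sum equals $\Gamma(f,a)+\Gamma(f,-a)$, so Proposition \ref{prop:basic}(2) gives
\begin{equation}\label{eq:f0}
\Gamma(f_0\mid f)\le(\kappa-1)\Gamma(f)=O(k^{-1/2}).
\end{equation}
Let $\ell_W$ be the total resistance along $W$, counted with multiplicity, so that $R_G(e_W)\le\ell_W$. The bound on the loads and the Cauchy--Schwarz inequality along each walk give
\begin{equation}\label{eq:walks}
\sum_W\phi_W\ell_W\le2\qquad\text{and}\qquad\sum_W\phi_W\frac{(h(x_W)-h(y_W))^2}{\ell_W}\le2\,\mathcal E_G(h)
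\end{equation}
for all $h$, where $e_W=(x_W,y_W)$.

\smallskip
{\em Step 2: the shortcuts have small effective resistance.} We show that
\begin{equation}\label{eq:sigma}
\sigma^2:=\sum_W\phi_WR_G(e_W)=O(k^{-1/14}).
\end{equation}
Every cut that separates the ends of one of the walks contains at least $s/2$ edges of $G$. By Theorem \ref{thm:steiner} with $z_e=2/s$, there is a forest $T\subseteq G$ which connects the ends of every walk and has $r(T)\le4/s$.

Let $n_W$ be independent Poisson variables with means $\phi_W$. Form a random network $N$ from $T$ by adding, for each $W$, exactly $n_W$ chords of resistance $\ell_W$ between $x_W$ and $y_W$. We separate the chords that are $\varepsilon$-exposed from those that are not. Proposition \ref{prop:light} and (\ref{eq:walks}) then give
\begin{equation}\label{eq:upper}
\E\sum_Wn_WR_N(e_W)\le2\varepsilon+O(\varepsilon^{-6}/s).
\end{equation}

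On the other hand, $\E\,\mathcal E_N(h)\le3\,\mathcal E_G(h)$ for every $h$, by (\ref{eq:walks}). So (\ref{eq:dirichlet}) implies that $\E[1/R_N(e_W)]\le3/R_G(e_W)$. A Poisson variable $m$ with mean $\phi$ satisfies $\E[mF(m)]=\phi\,\E F(m+1)$, and one more chord between $x_W$ and $y_W$ increases $1/R_N(e_W)$ by $1/\ell_W$. Using Jensen's inequality, we get
\[
\E[n_WR_N(e_W)]=\phi_W\,\E\Big(\frac1{R_N(e_W)}+\frac1{\ell_W}\Big)^{-1}
\ge\phi_W\Big(\frac3{R_G(e_W)}+\frac1{\ell_W}\Big)^{-1}.
\]
The right side is at least $\phi_WR_G(e_W)/4$. Summing over $W$ and taking $\varepsilon=s^{-1/7}$ in (\ref{eq:upper}) proves (\ref{eq:sigma}).

\smallskip
{\em Step 3: random rounding.} Let $m_W$ be independent Poisson variables with means $\phi_W/2$, and let $f_1$ be the flow that places weight $2m_W$ on $e_W$ for each $W$. Let $m'_W$ be independent copies of the $m_W$, and let $\epsilon_W$ be independent uniform signs. Put $c_W=2m_W-2m'_W$. These variables are symmetric, and $\E c_W^2=4\phi_W$. By Jensen's inequality, Theorem \ref{thm:contraction} and Lemma \ref{lem:network},
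\begin{align}
\E\,\Gamma(f_1\mid f_0)&=\E\max_{|a|\le1}\sum_W(2m_W-\phi_W)[\langle a,v_{e_W}\rangle]_+\notag\\
&\le\E\max_{|a|\le1}\sum_W\epsilon_Wc_W[\langle a,v_{e_W}\rangle]_+\notag\\
&\le\E\Big|\sum_W\epsilon_Wc_Wv_{e_W}\Big|\le\Big(4\sum_W\phi_W|v_{e_W}|^2\Big)^{1/2}\le2\sigma .\label{eq:f1}
\end{align}

\smallskip
{\em Step 4: correcting the boundary.} The function
\[
\xi=\tfrac12(\partial f-\partial f_1)=\sum_W(\phi_W/2-m_W)\,\partial e_W
\]
is integer-valued, because $k$ is even. It sums to zero on each component of $G$. Let $Q=\|\xi\|_G^2$. By independence, $\E Q=\sigma^2/2$.

Let $g$ be a function on the edges of $G$ with $\partial g=\xi$ and $\sum_er_eg_e^2=Q$. The rounding in Theorem \ref{thm:flows}(1) changes $g_e$ into a variable with second moment at most $g_e^2+|g_e|$. Since $r(G)=1$, there is therefore an integer-valued $\tilde g$ with $\partial\tilde g=\xi$ and
\[
\sum_er_e\tilde g_e^2\le Q+\sum_er_e|g_e|\le Q+\sqrt Q .
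\]
Reversing the arcs on which $\tilde g$ is negative, we obtain an integer-valued flow $f_2$ with $\partial f_2=\xi$. By (\ref{eq:dominate}) and Proposition \ref{prop:basic}(1), we have $\Gamma(f_2)\le(Q+\sqrt Q)^{1/2}$. This is a concave function of $Q$, so $\E\,\Gamma(f_2)\le(\sigma^2+\sigma)^{1/2}$.

The flow $f'=f_1+2f_2$ has even values and satisfies $\partial f'=\partial f$. By (\ref{eq:f0}), (\ref{eq:sigma}) and (\ref{eq:f1}),
\[
\E\,\Gamma(f'\mid f)\le O(k^{-1/2})+2\sigma+2(\sigma^2+\sigma)^{1/2}=O(k^{-1/56}).
\]
Some outcome satisfies this bound.
\end{proof}

\begin{theorem}\label{thm:round}
Let $f$ be a flow with integer-valued boundary, and let $k$ be a positive integer. There is a flow $f'$ with values in $\frac1k\Z$ such that $\partial f'=\partial f$ and
\[
\Gamma(f'\mid f)=O(k^{-1/56})\,\Gamma(f).
\]
\end{theorem}

\begin{proof}
Let $k_j=2^jk$. Applying Theorem \ref{thm:flows}(1) to $k_tf$ gives a flow $f_t$ with values in $k_t^{-1}\Z$ and with the same boundary as $f$. It differs from $f$ by at most $1/k_t$ on each arc, and it vanishes wherever $f$ does. Choose $t$ so large that $\Gamma(f_t\mid f)\le\Gamma(f)/k$. This is also possible when $\Gamma(f)=0$, since then $v_e=0$ on the support of $f$.

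For $j=t,\dots,1$, apply Proposition \ref{prop:double} to $k_jf_j$, with $k_j$ in place of $k$, and divide the result by $k_j$. This gives a flow $f_{j-1}$ with values in $k_{j-1}^{-1}\Z$ and the same boundary, such that
\[
\Gamma(f_{j-1}\mid f_j)\le\varepsilon_j\Gamma(f_j),\qquad\text{where }\varepsilon_j=O(k_j^{-1/56}).
\]
The sum of the $\varepsilon_j$ is $O(k^{-1/56})$, independently of $t$. Hence $\Gamma(f_j)\le2\Gamma(f)\prod_i(1+\varepsilon_i)=O(\Gamma(f))$ for all $j$. By the triangle inequality for the excess, $f'=f_0$ has the required property.
\end{proof}

\section{Equivalence of the distances $\hd$ and $\dd$}
\label{sec:main}

To apply Theorem \ref{thm:round} to graphs, we need a Euclidean norm that controls both of the sets $S$ and $T$ in the cut distance. It is supplied by a second use of Grothendieck's inequality.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all real $n\times n$ matrices $A$ and $B$ and all positive integers $k$,
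\[
\dd(A,B)\le\hd(A[k],B[k])\le\big(1+Ck^{-1/56}\big)\,\dd(A,B).
\]
In particular, $\hd(A,B)\le(1+C)\,\dd(A,B)$.
\end{theorem}

\begin{proof}
The first inequality follows from (\ref{eq:blowup}). For the second, let $X$ be an overlay, and put $d=d_\Box(A,B;X)$. We will find an overlay $Y$ with entries in $\frac1k\Z$ such that $d_\Box(A,B;Y)\le(1+O(k^{-1/56}))d$. Since $d$ is continuous in $X$, it is enough to do this when all entries of $X$ are positive.

Let $V$ consist of two copies $\{1,\dots,n\}$ and $\{1',\dots,n'\}$ of $[n]$. Regard an overlay as a flow on the arcs $(i,u')$. Define a bilinear form on the functions on $V$ by
\[
\beta(\xi,\zeta)=\sum_{i,j}A_{ij}\xi(i)\zeta(j)-\sum_{u,v}B_{uv}\xi(u')\zeta(v').
\]
For $e=(i,u')$ and $\tilde e=(j,v')$, we have $\beta(\partial e,\partial\tilde e)=A_{ij}-B_{uv}$. Let $M$ be the matrix with entries $X_eX_{\tilde e}\,\beta(\partial e,\partial\tilde e)$. Splitting each sign vector into its positive and negative parts shows that $\|M\|_{\infty\to1}\le4n^2d$.

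Take $\lambda$ from Theorem \ref{thm:groth}, and let $N$ be the complete bipartite network on $V$ with resistances $r_e=\lambda_e/X_e^2$. A function $\xi$ with sum zero can be written as $\sum_et_eX_e\,\partial e$ with $\sum_e\lambda_et_e^2=\|\xi\|_N^2$. Therefore, for all $\xi$ and $\zeta$ with sum zero,
\begin{equation}\label{eq:beta}
|\beta(\xi,\zeta)|\le16n^2d\,\|\xi\|_N\|\zeta\|_N .
\end{equation}

Our Euclidean space is the space of functions with sum zero, with the norm $\|\cdot\|_N$. Fix $x_0\in V$ and let $p_x=\one_x-\one_{x_0}$, so that $v_e=\partial e$. For every overlay $Y$,
\begin{equation}\label{eq:zon}
n^2d_\Box(A,B;Y)=\max_{\xi,\zeta\in Z(Y)}|\beta(\xi,\zeta)| .
\end{equation}
Moreover, $Z(X)$ lies in the unit ball, because $\sum_er_eX_e^2=1$. Thus $\Gamma(X)\le1$.

The boundary of $X$ is $1$ on the first copy of $[n]$ and $-1$ on the second. By Theorem \ref{thm:round}, there is a flow $f'$ with this boundary, with values in $\frac1k\Z$, and with $\Gamma(f'\mid X)\le\varepsilon$, where $\varepsilon=O(k^{-1/56})$. Decompose $f'$ into directed cycles and paths, each of weight $1/k$, such that $k$ paths start at each $i$ and $k$ paths end at each $u'$. Discard the cycles, and replace each path by the arc joining its ends. The result is an overlay $Y$ with entries in $\frac1k\Z$. By Proposition \ref{prop:basic}(3), we have $\Gamma(Y\mid X)\le\varepsilon$.

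By Proposition \ref{prop:basic}(1), every point of $Z(Y)$ is within distance $\varepsilon$ of $Z(X)$. Now (\ref{eq:beta}) and (\ref{eq:zon}) give
\[
d_\Box(A,B;Y)\le d+16d\,(2\varepsilon+\varepsilon^2)=\big(1+O(k^{-1/56})\big)d .\qedhere
\]
\end{proof}

A sequence of graphs of growing order that converges to a graphon $w$ can be labelled so that it converges to $w$ in the cut norm \cite{BCLSV}. Theorem \ref{thm:main} gives a quantitative form of this fact. Let $w_n$ be the function obtained by averaging $w$ over the cells of the $n\times n$ grid. For a graph $G$ with $n$ vertices, let $\hd(G,w)$ be the minimum of $\|w_G-w\|_\Box$ over all labellings of $G$.

\begin{corollary}\label{cor:label}
For every graphon $w$ and every graph $G$ with $n$ vertices, $\hd(G,w)$ is within an absolute constant factor of
\[
\dd(w_G,w)+\|w-w_n\|_\Box .
\]
If $w$ is diagonally increasing, then $\hd(G,w)=O(\dd(w_G,w)+1/n)$.
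\end{corollary}

\begin{proof}
The function $w_n$ represents a weighted graph on $n$ vertices. By Theorem \ref{thm:main}, some labelling of $G$ satisfies
\[
\|w_G-w_n\|_\Box=O(\dd(w_G,w_n))=O\big(\dd(w_G,w)+\|w-w_n\|_\Box\big).
\]
The upper bound follows from the triangle inequality. Conversely, $\dd(w_G,w)\le\hd(G,w)$. Averaging over the grid does not increase the cut norm, so every labelling satisfies $\|w_G-w_n\|_\Box\le\|w_G-w\|_\Box$. Hence $\|w-w_n\|_\Box\le2\hd(G,w)$. Finally, a diagonally increasing graphon satisfies $\|w-w_n\|_1=O(1/n)$, as shown in the proof of \cite[Proposition 4.2]{CGHJK}.
\end{proof}

Thus, if a graph is close in cut distance to a model with a linear embedding, then some ordering of its vertices exhibits this, with the loss of only a constant factor and an additive $O(1/n)$.

The best constant in the inequality $\hd\le C\dd$ remains unknown. It is also natural to ask about hypergraphs. For three-dimensional arrays, define the cut norm by sums over sets $S_1\times S_2\times S_3$, and define $\dd$ and $\hd$ by overlays and permutations as before. Our proof does not extend, because Grothendieck's inequality has no trilinear analogue, but we expect the result to remain true.

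\begin{conjecture}
There is an absolute constant $C$ such that $\hd(A,B)\le C\dd(A,B)$ for all real $n\times n\times n$ arrays $A$ and $B$.
\end{conjecture}

\end{document}
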